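\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vrho}{\varrho}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Closed Surfaces of Least Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the least distortion, in the sense of Gromov, of a closed surface in Euclidean space. We show that the infimum over all embeddings in $\R^3$ is attained in every genus, and that in positive genus a smooth surface attains it. This settles an existence problem left open by Baader, Studer and Z\"ust. We also answer their question of whether a sphere can have distortion at most $\sqrt2$. We give a convex polytope in $\R^{n+1}$ whose boundary has distortion $4n/(3n-2)$, which is less than $\sqrt2$ for $n\geq12$, and we show that no closed convex hypersurface has distortion below $1.262$.
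\end{abstract}
\maketitle

\section{Introduction}

\noindent
We study closed surfaces whose intrinsic and extrinsic distances agree as closely as their topology permits. Let $A\subset\R^N$ be a closed set and let $d_A(p,q)$ be the infimal length of a path in $A$ from $p$ to $q$. The \emph{distortion} of $A$ is
$$
\delta(A):=\sup_{p\neq q}\;\vrho_A(p,q),\qquad\text{where}\qquad \vrho_A(p,q):=\frac{d_A(p,q)}{|p-q|}.
$$
We ask how small $\delta(A)$ can be when $A$ ranges over the subsets homeomorphic to a given closed manifold, and whether some subset attains the infimum.

For curves the answer is classical. Gromov showed that a closed curve has distortion at least $\pi/2$, the value for a round circle \cite{G1,G2}. Much of the later work concerns the way this bound grows under knotting \cite{DS,Pardon}. Gromov also showed that a compact set with distortion below $\pi/2$ is simply connected, and he observed that a long closed cone in $\R^3$ has smaller distortion than the round sphere. In the other direction, Gromov and Pansu proved that any closed hypersurface has distortion at least $\pi/(2\sqrt2)\approx1.11$; see \cite[Section 1.14 and Appendix A]{G2}.

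The closest earlier work is that of Baader, Studer and Z\"ust \cite{BSZ}. They showed that the best cone has distortion $1.552\ldots$, and that a minimizer exists among \emph{convex} two-spheres. In each positive genus they identified the infimum as $\pi/2$, by joining thin tori with thinner tubes. They left open the existence of minimizers, both among all two-spheres and in positive genus. They also computed the distortion $\sqrt{2+2/n}$ of the boundary of the regular simplex in $\R^{n+1}$, and asked whether an $n$-sphere in any Euclidean space can have distortion $\sqrt2$ or less \cite[Question 3]{BSZ}.

We settle these problems. Minimizers exist in every genus (theorems \ref{thm:sphere} and \ref{thm:genus}), and in positive genus they can be taken smooth. The difficulty in positive genus is that the bound $\pi/2$ leaves no room for error. On a torus of revolution every meridian carries pairs of points with ratio exactly $\pi/2$, so there is no obviously safe place to attach a tube. We keep the chain of tori from \cite{BSZ} but let the thickness of each torus vary. A second-order expansion at pairs of points, of the kind familiar from distance comparison arguments \cite{Huisken}, then confines the extremal pairs to five circles. As for the question about $\sqrt2$, the polytope
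$$
P_n:=\Big\{x\in\R^{n+2}:\ \sum_i x_i=0,\quad x_i+x_j\geq-1\ \text{ for all } i\neq j\Big\}
\qquad\text{has}\qquad \delta(\partial P_n)=\frac{4n}{3n-2}
$$
for $n\geq 3$ (theorem \ref{thm:polytope}). This improves on the simplex for $n\geq5$, falls below $\sqrt2$ for $n\geq12$, and tends to $4/3$. We complement it with a lower bound of $1.262$ for all closed convex hypersurfaces (theorem \ref{thm:convex}). We do not determine the least distortion of an $n$-sphere for any $n\geq2$, nor whether it depends on the codimension \cite[Questions 1 and 2]{BSZ}.

Section \ref{sec:prelim} fixes notation and records the basic tools. Section \ref{sec:sphere} treats genus zero by compactness. Section \ref{sec:rings} locates the extremal pairs on a thin torus of variable thickness, and section \ref{sec:genus} assembles such tori into minimizers of any positive genus. Section \ref{sec:convex}, which is independent of the three before it, deals with convex hypersurfaces. The proofs of two technical lemmas appear in section \ref{sec:appendix}.

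\section{Preliminary Material}\label{sec:prelim}

A \emph{surface of genus $g$} is a subset homeomorphic to the closed orientable surface of genus $g$. We assume no regularity unless we say so. We call $(p,q)$ an \emph{extremal pair} of $A$ if $\vrho_A(p,q)=\pi/2$. The letters $C$ and $c$ denote positive constants that may change from one occurrence to the next. We often use the inequality
\begin{equation}\label{eq:jordan}
\theta\leq\pi\sin(\theta/2)\qquad\text{for}\qquad 0\leq\theta\leq\pi,
\end{equation}
which is strict except at the endpoints.

On a smooth surface $M$ we set $\vrho_M(p,p):=1$, and this makes $\vrho_M$ continuous. Suppose that smooth surfaces $M_j$ converge to $M$ locally in $C^1$, and that $p_j,q_j\in M_j$ converge to $p,q$. On compact sets both chords and lengths change by a factor $1+o(1)$, so
\begin{equation}\label{eq:usc}
\limsup_{j\to\infty}\;\vrho_{M_j}(p_j,q_j)\leq\vrho_M(p,q).
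\end{equation}
We will apply this after rescaling, which leaves $\vrho$ unchanged.

\subsection*{Loops and Surfaces of Revolution}
We need a quantitative form of Gromov's theorem on simple connectivity. Its proof iterates his idea of cutting a loop along a short chord.

\begin{lemma}\label{lem:contract}
For each $\delta_0<\pi/2$ there is a constant $C$ with the following property. If $A\subset\R^N$ is compact and $\delta(A)\leq\delta_0$, then every loop of diameter $D$ in $A$ is null-homotopic in a subset of $A$ of diameter at most $CD$.
\end{lemma}

\noindent In particular, a surface of positive genus has distortion at least $\pi/2$. The next lemma will control the tubes.

\begin{lemma}\label{lem:revolution}
Let $J\subset\R^3$ be obtained by rotating a smooth unit speed curve $(r(s),z(s))$, $s\in\R$, about the $z$-axis. Assume that $r$ is positive and convex, and that $r$ and $z$ are monotone. Let $p\neq q$ be points of $J$ with parameters $s_1\leq s_2$.
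\begin{enumerate}[{\rm i)}]
\item Some path in $J\cap\{s_1\leq s\leq s_2\}$ joins $p$ to $q$ and has length at most $\frac\pi2|p-q|$.
\item We have $\vrho_J(p,q)<\pi/2$ unless $s_1=s_2$ and $r'(s_1)=0$.
\end{enumerate}
\end{lemma}

\noindent Both lemmas are proved in section \ref{sec:appendix}.

\section{Genus Zero}\label{sec:sphere}

Distortion is lower semicontinuous, so the only danger is that a minimizing sequence of spheres converges to something other than a sphere. A theorem of Whyburn \cite{Whyburn} (see also \cite{Begle}) excludes this. A Hausdorff convergent sequence of compact sets $A_j\to A$ converges \emph{1-regularly} if for every $\veps>0$ there is an $\eta>0$ such that, for all large $j$, every reduced cycle of dimension $0$ or $1$ in $A_j$ with diameter less than $\eta$ bounds in a subset of $A_j$ with diameter less than $\veps$.

\begin{theorem}[Whyburn]
The limit of a 1-regularly convergent sequence of topological two-spheres in $\R^N$ is a topological two-sphere or a point.
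\end{theorem}

Fix $N\geq3$ and let $\delta_*$ be the infimal distortion of a two-sphere in $\R^N$. The cone of \cite[Proposition 2]{BSZ} shows that $\delta_*<\pi/2$. Take a minimizing sequence $A_j$ with $\delta(A_j)\leq\delta_0<\pi/2$, normalized to contain the origin and to have diameter one. A subsequence converges in the Hausdorff sense to a compact set $A$ of diameter one.

This convergence is 1-regular. A cycle of diameter less than $\eta$ is carried by a relatively open set $U\subset A_j$ of diameter less than $2\eta$. Any two points of $U$ are joined in $A_j$ by a path of length at most $2\delta_0\eta$. The first homology of $U$ is generated by loops, and by lemma \ref{lem:contract} each of these contracts in $A_j$ within distance $C\eta$ of $U$. So the cycle bounds in a set of diameter at most $C\eta$, with $C$ independent of $j$. By Whyburn's theorem $A$ is a two-sphere.

Finally, given $p,q\in A$, choose $p_j,q_j\in A_j$ converging to them. Join $p_j$ to $q_j$ by a constant speed path $[0,1]\to A_j$ of length at most $\delta(A_j)|p_j-q_j|$. By the Arzel\`a--Ascoli theorem these paths subconverge to a path in $A$ of length at most $\delta_*|p-q|$. Thus $\delta(A)\leq\delta_*$, and we have proved the following.

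\begin{theorem}[Minimizers of Genus Zero]\label{thm:sphere}
For each $N\geq3$ there is a topological two-sphere in $\R^N$ of least distortion among all topological two-spheres in $\R^N$.
\end{theorem}

\noindent The argument gives no further regularity for this sphere, and we do not know whether it is convex when $N=3$.

\section{Thin Rings}\label{sec:rings}

We now build tori that have distortion exactly $\pi/2$ and few extremal pairs. Fix a smooth, positive, $2\pi$-periodic function $f$, and put $r(\theta):=\veps f(\theta)$ and $a(\phi):=1-\cos\phi$. Identify $\R^3$ with $\C\times\R$ and let $T_\veps$ be the smooth torus parametrized by
$$
X(\theta,\phi):=\Big(\big(1+r(\theta)a(\phi)\big)\re^{i\theta},\ r(\theta)\sin\phi\Big).
$$
Each \emph{meridian} $\{\theta=\text{const}\}$ is a round circle of radius $r(\theta)$, and the \emph{equator} $E:=\{\phi=0\}$ is the unit circle. The induced metric is
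\begin{equation}\label{eq:metric}
\big((1+ra)^2+2a\,r'^2\big)\,\rd\theta^2+2rr'\sin\phi\,\rd\theta\,\rd\phi+r^2\,\rd\phi^2 .
\end{equation}
If $p=X(\theta_1,\phi_1)$ and $q=X(\theta_2,\phi_2)$ with $\Delta:=\theta_2-\theta_1\in[0,\pi]$, then
\begin{equation}\label{eq:chord}
|p-q|^2=\big|r(\theta_1)(1-\re^{-i\phi_1})-r(\theta_2)(1-\re^{-i\phi_2})\big|^2+4w_1w_2\sin^2\frac\Delta2,\qquad w_k:=1+r(\theta_k)a(\phi_k).
\end{equation}

\begin{proposition}\label{prop:ring}
For all sufficiently small $\veps$ we have $\delta(T_\veps)=\pi/2$. Moreover, every extremal pair consists of antipodal points on $E$ or on a meridian where $f'(\theta)=0$.
\end{proposition}

\begin{proof}
Antipodal points on a round circle in $T_\veps$ have ratio at most $\pi/2$, and $\delta(T_\veps)\geq\pi/2$ by lemma \ref{lem:contract}. So it suffices to show that all pairs other than those listed have ratio less than $\pi/2$. If not, there is a sequence $\veps\to0$ of unlisted pairs $(p,q)$ with $d(p,q)\geq\frac\pi2|p-q|$, where $d$ is the distance in $T_\veps$. We suppress the index and pass to subsequences freely.

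Consider first the case $\Delta/\veps\to\infty$. Travelling by way of $E$ gives $d(p,q)\leq\Delta+C\veps$, while \eqref{eq:chord} gives $|p-q|\geq2\sin(\Delta/2)$. Hence $\Delta\to\pi$, and we may assume $\Delta\geq2$. Take $|\phi_k|\leq\pi$ and put $\Phi:=\phi_1^2+\phi_2^2$. Since $a(\phi)\geq2\phi^2/\pi^2$, we have $\sqrt{w_1w_2}\geq1+c_0\veps\Phi$ for some $c_0>0$ depending only on $f$. With \eqref{eq:jordan} this yields
$$
\frac\pi2|p-q|\geq\pi\sin\frac\Delta2+2c_0\veps\Phi .
$$
Now fix $h\in(0,1)$ with $h\max f\leq c_0$. Join $p$ to $q$ by a path, parametrized by $\theta$, along which $\phi$ moves linearly from $\phi_1$ to $0$ on $[\theta_1,\theta_1+h]$, then stays at $0$, then moves linearly to $\phi_2$ on $[\theta_2-h,\theta_2]$. By \eqref{eq:metric}, its speed on the first and last intervals is at most $1+\frac12\veps(\max f)\phi_k^2+C_h\veps^2\phi_k^2$, with $k=1$ and $k=2$ respectively. Thus $d(p,q)\leq\Delta+c_0\veps\Phi$ for small $\veps$, and
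$$
0\geq\frac\pi2|p-q|-d(p,q)\geq\Big(\pi\sin\frac\Delta2-\Delta\Big)+c_0\veps\Phi .
$$
This forces $\Delta=\pi$ and $\Phi=0$. The pair is then antipodal on $E$, a contradiction.

Consider next the case where $\Delta/\veps$ stays bounded. Let $\theta_0:=(\theta_1+\theta_2)/2$ and $r_0:=r(\theta_0)$. Dilate space by $1/r_0$ and write $\theta=\theta_0+r_0z$ and $R(z):=r(\theta)/r_0$. Then
$$
R(0)=1,\qquad s:=R'(0)=\veps f'(\theta_0),\qquad R''=O(\veps^2),
$$
and the rescaled metric is
\begin{equation}\label{eq:rescaled}
\big(1+O(\veps)\big)\,\rd z^2+2RR'\sin\phi\,\rd z\,\rd\phi+R^2\,\rd\phi^2 .
\end{equation}
The rescaled surfaces converge, after rigid motions, to the unit cylinder. There, two points with axial separation $\zeta$ and angular separation $\psi\in[0,\pi]$ have squared ratio $(\zeta^2+\psi^2)/(\zeta^2+4\sin^2(\psi/2))$. This is less than $\pi^2/4$ unless $\zeta=0$ and $\psi=\pi$. By \eqref{eq:usc} we may therefore write, in the coordinates $(z,\phi)$,
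$$
p=(-t,\ \alpha-y),\qquad q=(t,\ \alpha+\pi+y),\qquad t,y\to0 .
$$
Put $\sigma:=s^2+t^2+|y|$. Then $\sigma\to0$, and $\sigma>0$ because the pair is unlisted. We expand the chord and the distance up to errors $o(\sigma)$, uniformly in $\alpha$.

For the chord, $R(\pm t)=1\pm st+o(\sigma)$. After rescaling, the first term in \eqref{eq:chord} is $|2st+2\re^{-i\alpha}|^2+o(\sigma)$ and the second is $4t^2+o(\sigma)$. Hence
\begin{equation}\label{eq:chordexp}
|p-q|=2+2st\cos\alpha+t^2+o(\sigma).
\end{equation}
For the distance we use two paths from $p$ to $q$, one around each side of the tube. They are given for $0\leq x\leq\pi$ by
$$
z(x):=t\Big(\frac{2x}\pi-1\Big)-\frac{4s}\pi\sin x,\qquad \phi_\pm(x):=\alpha-y+\Big(\pm1+\frac{2y}\pi\Big)x .
$$
By \eqref{eq:rescaled} their speeds are
$$
1\pm\frac{2y}\pi+sz\pm s\sin(\alpha\pm x)\,z'+\frac12z'^2+o(\sigma).
$$
We integrate the fourth term by parts. The boundary terms cancel, since $z(\pi)=-z(0)$, and so the lengths are
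$$
L_\pm=\pi\pm2y+\int_0^\pi\Big(sz\big(1-\cos(\alpha\pm x)\big)+\frac12z'^2\Big)\rd x+o(\sigma).
$$
We have $\int_0^\pi z=-8s/\pi$, $\int_0^\pi z\cos x=-4t/\pi$ and $\int_0^\pi z'^2=(4t^2+8s^2)/\pi$. Therefore
$$
L_\pm=\pi+Q\pm(2y+Q')+o(\sigma),\qquad Q:=-\frac4\pi s^2+\frac4\pi st\cos\alpha+\frac2\pi t^2,\qquad |Q'|\leq C(s^2+t^2).
$$
Set $b:=\pi/2-2/\pi$. Since $\pi^2<12$ we have $0<b<4/\pi$, and \eqref{eq:chordexp} gives
$$
\frac\pi2|p-q|-\pi-Q=b\,(t+s\cos\alpha)^2+\Big(\frac4\pi-b\cos^2\alpha\Big)s^2+o(\sigma)\geq c\,(s^2+t^2)+o(\sigma).
$$
The distance is at most any convex combination of $L_+$ and $L_-$. Give weight $(1+\lambda)/2$ to the path for which $\pm y\leq0$, and weight $(1-\lambda)/2$ to the other. Then
$$
\frac\pi2|p-q|-d(p,q)\geq(c-C\lambda)(s^2+t^2)+2\lambda|y|+o(\sigma).
$$
For a small fixed $\lambda>0$ the right side is eventually positive. This is the desired contradiction.
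\end{proof}

\noindent Taking $f$ constant shows that all sufficiently thin tori of revolution have distortion $\pi/2$. This confirms, for thin tori, a suspicion stated in \cite[Section 5]{BSZ}.

\section{Higher Genus}\label{sec:genus}

From now on $f(\theta):=2+\sin2\theta$. The torus $T:=T_\veps$ then satisfies $T=-T$, and its extremal pairs lie on $E$ and on the four meridians $\theta\in\pi/4+(\pi/2)\mathbb Z$. We will attach tubes at the points $\pm x$, where $x:=X(0,\pi)$. Let $\nu$ be the outward unit normal at $x$. As $\veps\to0$, both $x$ and $\nu$ tend to $(1,0)\in\C\times\R$.

For small $\veps$ these points are well away from the extremal pairs:
\begin{equation}\label{eq:avoid}
\text{no shortest path in $T$ joining an extremal pair contains $x$ or $-x$.}
\end{equation}
For a pair on one of the four meridians this holds because the path has length $O(\veps)$. For an antipodal pair on $E$, note that $T$ lies at distance at least one from the vertical axis. A path joining such a pair therefore has length greater than $\pi$ unless it keeps distance exactly one from the axis, and $\pm x$ are farther away. In particular $\kappa:=\max_q\vrho_T(x,q)<\pi/2$.

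\subsection*{Rays}
We first attach tubes of zero thickness. Let $T^*$ be the union of $T$ with the two closed rays $\pm\{x+h\nu:h\geq0\}$.

\begin{lemma}\label{lem:rays}
For all sufficiently small $\veps$, the rays are disjoint from each other and meet $T$ only at their endpoints. Any pair of points of $T^*$ with at least one point on a ray has ratio at most $\max\{\kappa,3/2\}$.
\end{lemma}

\begin{proof}
We bound the length of an explicit path by the stated multiple of the chord, which also proves the claims about intersections. Two points on the same ray have ratio one. By symmetry, it remains to compare $p=x+h\nu$ with a point of $T$ or of the opposite ray.

For $q\in T\setminus\{x\}$ put
$$
\ell:=|x-q|,\qquad\vrho:=\vrho_T(x,q),\qquad\mu:=\langle\nu,x-q\rangle/\ell .
$$
The path through $x$ has length $h+\vrho\ell$, and $|p-q|^2=h^2+2\mu h\ell+\ell^2$. If $\mu\geq2/3$, then $|p-q|\geq\ell+2h/3$ and the bound follows from $\vrho\leq\kappa$. The same estimate covers the point $-x-h'\nu$ of the opposite ray. Indeed, $q=-x$ has $\mu\geq2/3$ for small $\veps$, and we need only replace $h$ by $h+h'$.

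For $|\mu|<1$ the Cauchy--Schwarz inequality gives
$$
\frac{(h+\vrho\ell)^2}{|p-q|^2}\leq F(\vrho,\mu):=1+\frac{(\vrho-\mu)^2}{1-\mu^2}.
$$
It therefore suffices to show that, along any sequence $\veps\to0$ of points $q$ with $\mu<2/3$, a subsequence has $\liminf\mu\geq0$ and $\limsup F\leq2$. We claim that on a subsequence $(\vrho,\mu)$ converges to a limit, again written $(\vrho,\mu)$, with
\begin{equation}\label{eq:model}
\mu\geq0\qquad\text{and}\qquad 1\leq\vrho^2\leq1+\Big(\frac{\pi^2}4-1\Big)\mu^2 .
\end{equation}
We use the inequality $\beta^2\leq\sin^2\beta+(\pi^2/4-1)\sin^4\beta$ on $[0,\pi/2]$, which holds because the power series of $\arcsin^2$ is even and has nonnegative coefficients. There are three cases.
\begin{enumerate}[{\rm i)}]
\item If $\ell/\veps\to0$, the rescaled tori converge to a plane and $(\vrho,\mu)\to(1,0)$.
\item If $\ell/\veps$ has a finite positive limit, they converge to a unit cylinder. The limit points have some angular separation $2\beta\in[0,\pi]$ and axial separation $\zeta$. Their chord $\ell_0$ satisfies $\ell_0^2=4\sin^2\beta+\zeta^2$. In the limit $\mu=2\sin^2\beta/\ell_0$ and $\vrho^2\leq1+4(\beta^2-\sin^2\beta)/\ell_0^2$.
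\item If $\ell/\veps\to\infty$, let $2\beta\in[0,\pi]$ be the angle between the meridians of $x$ and $q$. Comparison with $E$ gives $\mu=\sin\beta+o(1)$ and $\vrho\leq\beta/\sin\beta+o(1)$.
\end{enumerate}
In each case \eqref{eq:model} follows. For $0\leq\mu\leq2/3$ it implies $1\leq\vrho\leq1+\frac34\mu^2\leq1+\mu/2$. Hence $(\vrho-\mu)^2\leq(1-\mu/2)^2\leq1-\mu^2$, that is, $F\leq2$.
\end{proof}

\subsection*{The Skeleton}
Fix $\veps$ so that proposition \ref{prop:ring}, \eqref{eq:avoid} and lemma \ref{lem:rays} all hold, and fix $g\geq2$. Given $L>0$ put $v:=2x+L\nu$. Let $S$ consist of the tori $T+kv$ for $1\leq k\leq g$, together with the closed segments from $x+kv$ to $-x+(k+1)v$ for $1\leq k<g$. Each segment has length $L$, is parallel to $\nu$, and is normal to the tori at its ends. For large $L$ these pieces have no other intersections.

Following the chain gives $d_S(p,q)\leq|\langle p-q,\nu\rangle|+C_0$, where $C_0$ does not depend on $L$. Pairs with $|p-q|\geq4C_0$ thus have ratio at most $5/4$. The remaining pairs have $d_S(p,q)<5C_0$. If $L>5C_0$, a shortest path between them crosses no full segment, and so it lies in a translate of $T^*$. Fix such a large $L$. By lemma \ref{lem:rays},
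\begin{equation}\label{eq:skeleton}
\vrho_S(p,q)\leq\max\{\kappa,3/2\}<\frac\pi2\qquad\text{unless $p$ and $q$ lie on the same torus and on no segment.}
\end{equation}

\subsection*{Tubes}
Choose a smooth unit speed curve $(r(s),z(s))$ with $r'\leq0$, $r''\geq0$ and $z'\geq0$, such that $(r,z)=(3-s,0)$ for $s\leq0$ and $r=1$ for large $s$. The resulting surface of revolution $J$ is a plane joined to a unit half-cylinder, and lemma \ref{lem:revolution} applies to it.

Near an endpoint of a segment, write the torus as a graph $z=u(y)$ over its tangent plane, with the positive $z$-axis along the segment. Let $\chi$ be a smooth function equal to $0$ on $[0,4]$ and to $1$ on $[5,\infty)$. For small $\eta>0$ replace $u(y)$ by $\chi(|y|/\eta)u(y)$. Then replace the flat disc $|y|<3\eta$ by the part of $\eta J$ with $s\geq0$, continued along the segment until it meets its counterpart from the other end. Doing this for every segment produces a smooth embedded surface $\Sigma_\eta$ of genus $g$. We refer to each tube, together with the flat annuli $3\eta\leq|y|\leq4\eta$ at its ends, as a \emph{rotational part}.

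We claim that $\delta(\Sigma_\eta)\leq\pi/2$ for small $\eta$. If not, there is a sequence $\eta\to0$ of pairs $p,q\in\Sigma_\eta$ with ratio greater than $\pi/2$.

Suppose first that $|p-q|/\eta\to\infty$. Define $\Pi:\Sigma_\eta\to S$ to be the identity on the unmodified parts of the tori, and the nearest point projection to the corresponding segment elsewhere. It moves points by at most $C\eta$. Moreover
$$
d_{\Sigma_\eta}(p,q)\leq d_S(\Pi p,\Pi q)+C\eta .
$$
To see this, follow a shortest path in $S$. Replace the portion between its first and last visits to each disc $|y|\leq5\eta$ by a path of length $O(\eta)$, and replace the portions on segments by generators of the tubes. It follows that $\liminf\vrho_S(\Pi p,\Pi q)\geq\pi/2$. By \eqref{eq:skeleton}, the points $p$ and $q$ eventually lie on the unmodified part of a single torus, which we identify with $T$, and $\vrho_T(p,q)\to\pi/2$. Along a subsequence they converge to an extremal pair, and shortest paths between them in $T$ converge to a shortest path for that pair. By \eqref{eq:avoid} these paths eventually miss the modified discs, and so they lie in $\Sigma_\eta$. Their length is at most $\frac\pi2|p-q|$ by proposition \ref{prop:ring}, a contradiction.

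Suppose instead that $|p-q|\leq C\eta$. If both points lie in a rotational part, then for small $\eta$ the portion between them is congruent to a portion of $\eta J$. This contradicts lemma \ref{lem:revolution} i). So we may assume that $p$ lies in no rotational part. Dilate by $1/\eta$ about $p$. Since $u(y)=O(|y|^2)$ and $\nabla u(y)=O(|y|)$, the surfaces subconverge locally in $C^1$ either to a plane, or to a copy of $J$ on which the limit of $p$ has $s\leq-1$. The limiting ratio is one in the first case. It is less than $\pi/2$ in the second, by lemma \ref{lem:revolution} ii). Either way we contradict \eqref{eq:usc}.

The claim, proposition \ref{prop:ring} for $g=1$, and the lower bound from lemma \ref{lem:contract} now combine to give our main result.

\begin{theorem}[Minimizers of Positive Genus]\label{thm:genus}
For every $g\geq1$ there is a smooth embedded surface of genus $g$ in $\R^3$ with distortion exactly $\pi/2$. It has least distortion among all surfaces of genus $g$ in any $\R^N$.
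\end{theorem}

\section{Convex Hypersurfaces}\label{sec:convex}

The value $\sqrt2$ arises for the simplex because its facets meet at nearly right angles. In $P_n$ two facets may still be nearly perpendicular, but then other facets lie between them and provide a shortcut. We exploit this through a standard comparison. If $K\subset K'$ are closed convex sets with interior, then $\partial K'$ misses the interior of $K$. Nearest point projection onto $K$ is $1$-Lipschitz and maps $\partial K'$ into $\partial K$, so
\begin{equation}\label{eq:project}
d_{\partial K}(p,q)\leq d_{\partial K'}(p,q)\qquad\text{for}\qquad p,q\in\partial K\cap\partial K' .
\end{equation}
Note that $P_n$ contains a neighborhood of the origin in the hyperplane $\sum x_i=0$, which we identify with $\R^{n+1}$. Summing its defining inequalities over $j\neq i$ gives $nx_i\geq-(n+1)$, so $P_n$ is compact. Thus $\partial P_n$ is an $n$-sphere.

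\begin{theorem}[Spheres Below $\sqrt2$]\label{thm:polytope}
For $n\geq3$ we have $\delta(\partial P_n)=4n/(3n-2)$. In particular, for every $n\geq12$ there is a convex $n$-sphere in $\R^{n+1}$ with distortion less than $\sqrt2$.
\end{theorem}

\begin{proof}
Put $D:=4n/(3n-2)$ and $\lambda^2:=(n+2)/(n-2)$, and define
$$
t:=1+\tfrac12(x_1+x_2+x_3+x_4),\qquad a:=\tfrac12(x_3+x_4-x_1-x_2),
$$
$$
b:=\tfrac12(x_2+x_4-x_1-x_3),\qquad c:=\tfrac12(x_2+x_3-x_1-x_4).
$$
The functions $\lambda t,a,b,c$ have orthonormal gradients on the hyperplane $\sum x_i=0$. The six inequalities with $i,j\leq4$ say exactly that $|a|,|b|,|c|\leq t$. Hence $P_n\subset Y\times\R^{n-2}$, where
$$
Y:=\{(\lambda t,a,b):|a|,|b|\leq t\}\subset\R^3
$$
is a cone over a square. Each face of $Y$ has angle $2\gamma$ at the apex, where $\tan\gamma=(1+\lambda^2)^{-1/2}$. Thus $\gamma<\pi/4$ and
$$
\sqrt{1+\lambda^2}\,\sin2\gamma=\frac{2(1+\lambda^2)}{2+\lambda^2}=D .
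$$

Let $p,q\in\partial P_n$. After permuting coordinates we may assume that $p$ satisfies $x_1+x_2=-1$, and that $q$ satisfies $x_1+x_2=-1$, $x_1+x_3=-1$ or $x_3+x_4=-1$. So $p$ lies over the face $a=t$ of $Y$, and $q$ lies over the face $a=t$, $b=t$ or $a=-t$. A Euclidean factor does not increase a ratio. By \eqref{eq:project} it therefore suffices to bound $\vrho_{\partial Y}$ by $D$ in these three cases, and the first is trivial.

In the second case the normals of the two faces make an angle $\varphi$ with $\cos\varphi=1/(1+\lambda^2)$. Unfolding the wedge bounded by their planes, and using \eqref{eq:project} again, bounds the ratio by $1/\cos(\varphi/2)=\sqrt D<D$.

In the third case let $u_\pm:=(\lambda,\pm1,0)/\sqrt{1+\lambda^2}$ be the midlines of the two faces and let $e:=(0,0,1)$. Write
$$
p=r_1(\cos\beta_1\,u_++\sin\beta_1\,e),\qquad q=r_2(\cos\beta_2\,u_-+\sin\beta_2\,e),\qquad|\beta_k|\leq\gamma,
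$$
and put $\beta:=|\beta_1+\beta_2|/2$. Unfolding across the better of the two faces $b=\pm t$ places $p$ and $q$ at an angle $4\gamma-2\beta<\pi$. Since $0\leq\sin(2\gamma-\beta)\leq\sin2\gamma\cos\beta$, we get
$$
d_{\partial Y}(p,q)^2\leq(r_1-r_2)^2+4r_1r_2\sin^22\gamma\,\cos^2\beta .
$$
On the other hand, with $m:=\langle u_+,u_-\rangle=(\lambda^2-1)/(\lambda^2+1)$,
$$
1-m\cos\beta_1\cos\beta_2-\sin\beta_1\sin\beta_2=1-\frac{1+m}2\cos(\beta_1-\beta_2)+\frac{1-m}2\cos2\beta\geq(1-m)\cos^2\beta .
$$
Hence $|p-q|^2\geq(r_1-r_2)^2+4r_1r_2\cos^2\beta/(1+\lambda^2)$, and the ratio is at most $D$.

For the reverse inequality, consider the point $x^*$ with first four coordinates $-1/2$ and all others $2/(n-2)$. Near $x^*$ the boundary $\partial P_n$ is the set $t=\max\{|a|,|b|,|c|\}$. For small $\tau>0$ choose $p,q$ near $x^*$ with $(t,a,b,c)=(\tau,\pm\tau,0,0)$ and $|p-q|=2\tau$. A shortest path between them stays near $x^*$. The $1$-Lipschitz map $x\mapsto(\lambda t,a,\sqrt{b^2+c^2})$ sends it to a path that misses the interior of $Y$, and we project this path onto $\partial Y$. Its ends lie on opposite rays of the flat cone $\partial Y$, which has total angle $8\gamma$, at distance $\tau\sqrt{1+\lambda^2}$ from the apex. So the length is at least $2\tau\sqrt{1+\lambda^2}\sin2\gamma=D|p-q|$.

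Finally, $D$ decreases with $n$ and equals $24/17<\sqrt2$ when $n=12$.
\end{proof}

The Gromov--Pansu bound compares two contact points of a largest inscribed ball. For a convex body we can do better by using the supporting half-spaces at those points to control a chord through the center.

\begin{theorem}[Convex Lower Bound]\label{thm:convex}
Let $K\subset\R^{n+1}$ be a compact convex set with interior, and define $\alpha_n\in(\pi/4,\pi/2)$ by $\sin^2\alpha_n=(n+2)/(2n+2)$. Then
$$
\delta(\partial K)\geq\cos\alpha_n+\alpha_n\sin\alpha_n>\frac{4+\pi}{4\sqrt2}>1.262 .
$$
\end{theorem}

\begin{proof}
Assume that the unit ball is a largest ball in $K$. The origin then lies in the convex hull of the contact points. By Carath\'eodory's theorem, $\sum\lambda_iu_i=0$ for some convex combination of at most $n+2$ contact points $u_i$. Expanding $|\sum\lambda_iu_i|^2=0$ and using $\sum\lambda_i^2\geq1/(n+2)$ shows that two of them, say $u_1$ and $u_2$, have $\langle u_1,u_2\rangle\leq-1/(n+1)$.

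Put $e:=(u_1-u_2)/|u_1-u_2|$, so that $\langle e,u_1\rangle=\langle-e,u_2\rangle\geq\sin\alpha_n$. Since $K$ lies in the half-spaces $\langle x,u_k\rangle\leq1$, the line $\R e$ meets $\partial K$ at points
$$
p=\frac{e}{\sin\beta_1},\qquad q=-\frac{e}{\sin\beta_2},\qquad\text{with}\qquad\alpha_n\leq\beta_k\leq\frac\pi2 .
$$
Any path in $\partial K$ from $p$ to $q$ avoids the open unit ball and crosses $e^\perp$. The map $x\mapsto(\langle x,e\rangle,|x-\langle x,e\rangle e|)$ is $1$-Lipschitz and reduces the problem to the plane. There, the shortest route from $p$ to $e^\perp$ outside the disc is a tangent segment followed by an arc, of total length $\cot\beta_1+\beta_1$. The same holds for $q$. The function $G(\beta):=\cos\beta+\beta\sin\beta$ increases on $[0,\pi/2]$, and so
$$
d_{\partial K}(p,q)\geq\frac{G(\beta_1)}{\sin\beta_1}+\frac{G(\beta_2)}{\sin\beta_2}\geq G(\alpha_n)\,|p-q| .
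$$
It remains only to note that $G(\alpha_n)>G(\pi/4)=(4+\pi)/(4\sqrt2)$.
\end{proof}

\noindent For $n=2$ the theorem places the convex minimizers of \cite{BSZ} between $1.357$ and $1.553$. For large $n$, the two theorems of this section place the least distortion of a convex $n$-sphere between $1.262$ and $4/3+O(1/n)$.

\section{Appendix: Proofs of Technical Lemmas}\label{sec:appendix}

\begin{proof}[Proof of lemma \ref{lem:contract}]
First let $\gamma$ be a rectifiable loop of length $L>0$, parametrized by arc length. The closed curve $u(s):=\gamma(s+L/2)-\gamma(s)$ has length at most $2L$ and satisfies $u(s+L/2)=-u(s)$. Radial projection shows that its length is at least $2\pi\min|u|$. Hence $\min|u|\leq L/\pi$. So two points bisecting $\gamma$ are joined in $A$ by a path of length at most $\delta_0L/\pi$. This path splits $\gamma$ into two loops, each of length at most $\lambda L$, where
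$$
\lambda:=\frac12+\frac{\delta_0}\pi<1 .
$$

Regard $\gamma$ as a map on the boundary of a disc. Divide the disc into two cells by an arc, map the arc to the new path, and repeat the construction in each cell. (A constant loop is split by a constant path.) At stage $k$ there are $2^k$ closed cells, and their boundary loops have length at most $\lambda^kL$. Each loop meets the loop of its parent. So along any nested sequence of cells the loops converge to a point of $A$, and this point lies within $\lambda^kL/(1-\lambda)$ of the loop at stage $k$.

Map each point of the disc to the limit along a nested sequence of cells containing it. On the arcs this agrees with the map already defined, and off the arcs the sequence is unique. The map has oscillation at most $C\lambda^kL$ on each of the finitely many closed cells of stage $k$, so it is continuous. Thus $\gamma$ contracts in a set of diameter at most $CL$.

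Now let $\gamma$ be any continuous loop of diameter $D$, defined on the unit circle. Inscribe an equilateral triangle in the disc. In each remaining circular segment, inscribe the triangle whose third vertex is the midpoint of the arc, and continue indefinitely. Map each chord with endpoints $\xi,\xi'$ to a path in $A$ from $\gamma(\xi)$ to $\gamma(\xi')$ of length at most $\delta_0|\gamma(\xi)-\gamma(\xi')|$. Fill each triangle as above. Each filling has diameter at most $C$ times the oscillation of $\gamma$ on the three vertices. By uniform continuity these diameters tend to zero as the triangles shrink. We obtain a continuous extension of $\gamma$ to the disc, and its image has diameter at most $CD$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:revolution}]
Let $r_k:=r(s_k)$ and $z_k:=z(s_k)$, and let $\theta\in[0,\pi]$ be the angle between the meridians of $p$ and $q$. Then
$$
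|p-q|^2=e^2+4r_1r_2\sin^2(\theta/2),\qquad e^2:=(r_1-r_2)^2+(z_1-z_2)^2 .
$$
Suppose that $\ell:=s_2-s_1>0$. Monotonicity gives $\ell\leq|r_1-r_2|+|z_1-z_2|\leq\sqrt2\,e$. Convexity places $r$ below its linear interpolant, so
$$
I:=\int_{s_1}^{s_2}\frac{\rd s}{r^2}\geq\frac{\ell}{r_1r_2}.
$$
Join $p$ to $q$ by the path, parametrized by $s$, with angular velocity $\theta/(Ir^2)$. By the Cauchy--Schwarz inequality and \eqref{eq:jordan}, its squared length is at most
$$
\ell\int_{s_1}^{s_2}\Big(1+\frac{\theta^2}{I^2r^2}\Big)\rd s=\ell^2+\frac{\ell\,\theta^2}{I}\leq2e^2+r_1r_2\theta^2<\frac{\pi^2}4|p-q|^2 .
$$
If $s_1=s_2$, the shorter arc of the common parallel has length at most $\frac\pi2|p-q|$. When $r'(s_1)\neq0$ this arc is not a geodesic, so $d_J(p,q)$ is strictly smaller than its length.
\end{proof}

\end{document}
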